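\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{mathtools,amsmath,amsthm,amssymb}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Lk}{Lk}
\DeclareMathOperator{\Ent}{Ent}

\title[Spheres of fixed Picard number]
{The asymptotic enumeration of $(n-1)$-spheres with $n+p$ vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
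We prove that, for every fixed $p\geq 4$, the $(n-1)$-sphere has $2^{\Theta(n^{p-2})}$ triangulations with $n+p$ vertices. Thus the lower bound given by Kalai's squeezed spheres in 1988 is sharp up to the constant in the exponent. In particular, there are $2^{\Theta(n^2)}$ spheres of dimension $n-1$ and Picard number~$4$.

The proof regards a sphere as a vector in the mod~$2$ kernel of the ridge-facet incidence matrix, and shows that most coordinates of this vector can be predicted from the preceding ones. It applies to all normal pseudo-manifolds and, with an additional logarithmic factor in the exponent, to all weak pseudo-manifolds.
\end{abstract}
\maketitle

\section{Introduction}
This article connects two lines of research on triangulated spheres: estimating how many there are, and listing those with few vertices by linear algebra over $\Z_2=\Z/2\Z$.

\subsection*{Counting triangulated spheres}
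Let $K$ be a pure simplicial complex of dimension $n-1\geq1$ whose vertex set is $[m]=\{1,\dots,m\}$. Its faces with $n$ and $n-1$ vertices are its \emph{facets} and \emph{ridges}, and $p=m-n$ is its \emph{Picard number}. We call $K$
\begin{itemize}
\item a \emph{weak pseudo-manifold} if each ridge lies in exactly two facets, and
\item a \emph{normal pseudo-manifold} if, in addition, $K$ and the links of all its faces are strongly connected, that is, their facets are connected to one another through ridges.
\end{itemize}
A \emph{simplicial sphere} is a triangulation of a sphere, and a \emph{PL~sphere} is one that is piecewise linearly homeomorphic to the boundary of a simplex. The following inclusions are standard:
\begin{center}
PL~spheres $\subseteq$ simplicial spheres $\subseteq$ normal pseudo-manifolds $\subseteq$ weak pseudo-manifolds.
\end{center}

Let $s(n,m)$ be the number of simplicial $(n-1)$-spheres on $[m]$. Goodman and Pollack~\cite{GP} and Alon~\cite{Alon} proved that there are few polytopes, and Kalai~\cite{Kalai} showed that there are far more spheres. He studied the growth of $\log s(n,m)$ both for fixed dimension and for fixed Picard number. The first case has received much attention. For fixed $n\geq4$, the constructions in~\cite{Kalai,PZ,NSW} and Stanley's upper bound theorem~\cite{Stanley} place $\log s(n,m)$ between $\Omega(m^{\lfloor n/2\rfloor})$ and $O(m^{\lfloor n/2\rfloor}\log m)$. Here we treat the second case.

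\subsection*{Spheres with few vertices}
Spheres of Picard number at most~$3$ are polytopal by a theorem of Mani~\cite{Mani}, and they can be counted with Gale diagrams~\cite{Grunbaum}. Pseudo-manifolds in this range were described by Bagchi and Datta~\cite{BD}. For $p\geq4$ the situation is different. There are only $2^{O(n\log n)}$ polytopal spheres, whereas Kalai's squeezed spheres give
\[
\log s(n,n+p)=\Omega(n^{p-2}).
\]
A sphere of Picard number $p$ can have $\Theta(n^p)$ facets, so the upper bound theorem does not come close to this lower bound. The following problem remained.

\begin{problem}\label{problem:main}
For fixed $p\geq4$, determine the order of growth of $\log s(n,n+p)$.
\end{problem}

\subsection*{Weak pseudo-manifolds as mod 2 vectors}
Choi, Jang, and Vall\'ee~\cite{CJV} enumerated the toric colorable seeds of Picard number~$4$; see~\cite{CV} for recent progress on Picard number~$5$. Their method has two steps. First, a weak pseudo-manifold is written in coordinates on the $\Z_2$-kernel of the ridge-facet incidence matrix. Second, coordinate vectors are discarded because a ridge cannot lie in more than two facets.

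When all facets are allowed, this kernel has dimension $\binom{m-1}{p-1}$. Hence the first step alone gives $\log s(n,n+p)=O(n^{p-1})$, and we are not aware of any earlier upper bound of smaller order. We show that the second step, carried out in a suitable order, saves another factor of $n$. This solves Problem~\ref{problem:main}.

\begin{restatable*}{theorem}{main}\label{thm:main}
For each $p\geq4$, there are constants $c_p,C_p>0$ with the following property. For all large $n$, the numbers of PL~spheres, of simplicial spheres, and of normal pseudo-manifolds of dimension $n-1$ with $n+p$ vertices all lie between
\[
2^{c_pn^{p-2}}\quad\text{and}\quad 2^{C_pn^{p-2}}.
\]
This holds both for labeled complexes and for isomorphism classes.
\end{restatable*}

The new part is the upper bound. We reveal the coordinates of a random sphere one at a time and estimate the entropy of each. Two combinatorial statements are needed for this. One controls changes of a single coordinate (Proposition~\ref{prop:flip}), and the other controls simultaneous changes along a line of coordinates (Proposition~\ref{prop:predictor}). We convert them into probability estimates by the symmetry argument that Haussler, Littlestone, and Warmuth~\cite{HLW} used in learning theory. The first statement gives the exponent $n^{p-2}\log n$, and the second removes the logarithm.

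\subsection*{Application to weak pseudo-manifolds, balls, and seeds}
By taking complements of facets, weak pseudo-manifolds of Picard number $p$ become $p$-uniform hypergraphs in which any $p+1$ vertices span zero or two edges. Frankl and F\"uredi~\cite{FF} classified these hypergraphs for $p=3$ and raised the question of larger $p$; see~\cite{GS} for examples built from tournaments. In Section~\ref{sec:application} we determine their number up to a logarithmic factor in the exponent. We also count balls with few vertices and seeds of fixed Picard number.

\section{Weak pseudo-manifolds as systems of cofacets}\label{sec:systems}
Throughout, $p\geq3$ is fixed, implied constants depend only on $p$, and logarithms are in base~$2$. We write $A+v$ for $A\cup\{v\}$, $A-v$ for $A\setminus\{v\}$, and $\triangle$ for the symmetric difference. The symbol $[Q\in H]$ is $1$ if $Q\in H$ and $0$ otherwise.

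\subsection{Systems}
Let $V$ be a finite set. A \emph{system} on $V$ is a family $H$ of $p$-subsets of $V$ such that every $(p+1)$-subset of $V$ contains zero or two members of $H$. For $U\subseteq V$, the restriction $H[U]=\{Q\in H\colon Q\subseteq U\}$ is a system on $U$. We call $H$ \emph{normal} if, for every $U\subseteq V$, no nonempty proper subfamily of $H[U]$ is a system on $U$. Restrictions of normal systems are normal.

A \emph{cofacet} of a complex on $[m]$ is the complement of a facet.

\begin{proposition}\label{prop:cofacets}
The cofacets of a weak pseudo-manifold $K$ on $[m]$ of Picard number $p$ form a nonempty system $H$ on $[m]$. If $K$ is a normal pseudo-manifold, then $H$ is normal.
\end{proposition}
\begin{proof}
The members of $H[U]$ correspond to the facets containing $\sigma=[m]\setminus U$. If $|U|=p+1$, then $\sigma$ is a ridge or a non-face, so there are two or zero of them. Thus $H$ is a system.

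Suppose that $K$ is normal and that $H[U]$ has at least two members. If two facets of $\Lk_K(\sigma)$ share a ridge, then the corresponding members of $H[U]$ are the two members inside some $(p+1)$-subset of $U$. A subfamily that is a system contains both or neither. Since $\Lk_K(\sigma)$ is strongly connected, such a subfamily is empty or equal to $H[U]$.
\end{proof}

For a $(p-2)$-subset $R$ of $V$, let $G_R(H)$ be the graph on $V\setminus R$ in which $uv$ is an edge if and only if $R+u+v\in H$.

\begin{lemma}\label{lem:triangle}
If $H$ is a system, then $G_R(H)$ is triangle-free.
\end{lemma}
\begin{proof}
A triangle $uvw$ would give three members inside the $(p+1)$-set $R+u+v+w$.
\end{proof}

\subsection{Coordinates on the mod 2 kernel}
Fix $y\in V$. For a $p$-set $Q$ not containing $y$, the set $Q+y$ contains an even number of members of a system $H$. Therefore
\begin{equation}\label{eq:parity}
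[Q\in H]\equiv\sum_{v\in Q}\,[Q-v+y\in H]\pmod 2.
\end{equation}
Hence $H$ is determined by its members containing $y$. These are the coordinates that we use on the kernel considered in~\cite{CJV}. The corresponding basis consists of the families
\[
\delta T=\{T+v\colon v\in V\setminus T\},
\]
where $T$ is a $(p-1)$-subset of $V-y$. We use the notation $\delta T$ for every $(p-1)$-subset $T$ of the ground set under consideration.

\section{Preparation for counting: flips and switchings}\label{sec:preparation}
In this section, all systems are on a fixed finite set $U$.

\subsection{Changing one coordinate}
For a $(p-1)$-subset $T$ of $U$, put $H^T=H\mathbin{\triangle}\delta T$. We say that $T$ is \emph{flippable} in a system $H$ if $H^T$ is a system as well. In that case, $T$ is also flippable in $H^T$.

\begin{lemma}\label{lem:independent}
If $R+a$ is flippable in $H$, then the vertices other than $a$ that are not adjacent to $a$ form an independent set of $G_R(H)$.
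\end{lemma}
\begin{proof}
They are the neighbors of $a$ in the triangle-free graph $G_R(H^{R+a})$, which agrees with $G_R(H)$ away from $a$.
\end{proof}

Let $T$ be flippable in $H$, and let $a\in T$. An \emph{$a$-twin} of $T$ in $H$ is an element $a'\in U\setminus T$ such that $T+a'\notin H$ and $T-a+a'$ is flippable in $H$. Let $k_a(H,T)$ be one plus the number of $a$-twins.

\begin{lemma}\label{lem:classes}
For each system $H$ and each $(p-2)$-set $R$, we have
\[
\sum_{a}\frac1{k_a(H,R+a)}\leq2,
\]
where the sum is over all $a$ such that $R+a$ is flippable in $H$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:independent}, being equal or non-adjacent in $G_R(H)$ is an equivalence relation on these elements. The class of $a$ has size $k_a(H,R+a)$, so the sum is the number of classes. Three classes would give a triangle.
\end{proof}

\begin{lemma}\label{lem:twoends}
Let $T$ be flippable in $H$, and let $a,b\in T$ be distinct. Then $k_a(H,T)=1$ or $k_b(H^T,T)=1$.
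\end{lemma}
\begin{proof}
Suppose that $a'$ is an $a$-twin in $H$ and that $b'$ is a $b$-twin in $H^T$. Then $T+a'\notin H$ and $T+b'\in H$, so $a'\neq b'$. Put $W=T+a'+b'$. The members of $H$ inside $W$ are $T+b'$ and $W-w$ for some $w\in T$, and those of $H^T$ are $T+a'$ and the same set $W-w$.

Flipping $T-a+a'$ in $H$ creates $T+a'$ and keeps $T+b'$. It must therefore remove $W-w$. Hence $W-w$ contains $T-a+a'$, that is, $w=a$. The same argument in $H^T$ gives $w=b$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:charge}
For each system $H$, we have
\[
\sum_{(T,a)}\bigl(k_a(H^T,T)-1\bigr)\leq4(p-2)\binom{|U|}{p-2},
\]
where the sum is over the pairs such that $T$ is flippable in $H$, $a\in T$, and $k_a(H,T)=1$.
\end{lemma}
\begin{proof}
The sum counts the triples $(T,a,a')$ where $(T,a)$ is such a pair and $a'$ is an $a$-twin of $T$ in $H^T$. For each triple, choose $b\in T-a$ and put $R=T-a-b+a'$. There are $(p-2)\binom{|U|}{p-2}$ possibilities for $(R,a')$, so it suffices to show that each arises at most four times.

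Fix $(R,a')$ and put $G=G_R(H)$. A triple giving $(R,a')$ is determined by $(a,b)$. The only member of $\delta T$ containing $R$ is $T+a'=R+a+b$, and it does not belong to $H^T$. Hence $ab$ is an edge of $G$, and $G_R(H^T)$ is $G$ without this edge. Since $R+b=T-a+a'$ is flippable in $H^T$, Lemma~\ref{lem:independent} shows that
\[
I(a,b)=\{a\}\cup\{v\in U\setminus(R+b)\colon v\text{ is not adjacent to }b\text{ in }G\}
\]
is independent in $G$.

Suppose that $(a_1,b_1)$ and $(a_2,b_2)$ both occur, with $b_1$ and $b_2$ distinct and non-adjacent. Then $a_1$ and $b_2$ are distinct elements of $I(a_1,b_1)$, so they are non-adjacent. Thus $I(a_2,b_2)$ contains both ends of the edge $a_1b_1$, which is impossible. The elements $b$ that occur are therefore pairwise adjacent, and there are at most two of them.

For a fixed $b$, the set $T-a=R-a'+b$ is fixed. As $k_a(H,T)=1$, Lemma~\ref{lem:classes} leaves at most two choices for $a$.
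\end{proof}

These lemmas bound the largest eigenvalue of the graph of flips. We state the bound in the form in which it will be used.

\begin{proposition}\label{prop:flip}
Let $\mu$ be a probability distribution on the systems on $U$, extended by zero to all other families of $p$-sets. Then
\[
\sum_{T}\sum_H\sqrt{\mu(H)\mu(H^T)}\leq4p\binom{|U|}{p-2},
\]
where $T$ runs over the $(p-1)$-subsets of $U$ and $H$ over the systems on $U$.
\end{proposition}
\begin{proof}
Only the pairs $(H,T)$ with $T$ flippable in $H$ contribute. By Lemma~\ref{lem:twoends}, we can choose $a\in T$ such that $k_a(H,T)=1$ or $k_a(H^T,T)=1$. We make the same choice for $(H,T)$ and $(H^T,T)$, and define
\[
\omega(H,T)=\frac{k_a(H^T,T)}{k_a(H,T)}.
\]
If $k_a(H^T,T)=1$, then $\omega(H,T)=1/k_a(H,T)$. Otherwise $k_a(H,T)=1$, and
\[
\omega(H,T)=\frac1{k_a(H,T)}+\bigl(k_a(H^T,T)-1\bigr).
\]
By Lemmas~\ref{lem:classes} and~\ref{lem:charge}, every system $H$ satisfies
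\[
\sum_T\omega(H,T)\leq\bigl(2+4(p-2)\bigr)\binom{|U|}{p-2}\leq4p\binom{|U|}{p-2}.
\]
Since $\omega(H,T)\,\omega(H^T,T)=1$, we have
\[
\sqrt{\mu(H)\mu(H^T)}\leq\tfrac12\bigl(\omega(H,T)\mu(H)+\omega(H^T,T)\mu(H^T)\bigr).
\]
Summing over all $(H,T)$ completes the proof.
\end{proof}

\subsection{Changing a line of coordinates}\label{subsec:switch}
In this subsection, we assume $p\geq4$. Fix a $p$-subset $B$ of $U$ and an element $y\in B$. Let $\cN$ be the set of normal systems on $U$ having $B$ as a member.

Let $R$ be a $(p-2)$-subset of $U\setminus B$. For $H,H'\in\cN$, we write $H\sim_RH'$ if $H$ and $H'$ agree on
\begin{itemize}
\item all $p$-sets that do not contain $R$, and
\item all $p$-sets $R+z+z'$ with $z,z'\in B$.
\end{itemize}
This is an equivalence relation. If $H\sim_RH'$, then the symmetric difference of $G_R(H)$ and $G_R(H')$ has an even number of edges on any three vertices. It is therefore complete bipartite, possibly with an empty side, and $B$ lies in one side. Let $X_R(H,H')$ be the other side. Thus $X_R(H,H')\subseteq U\setminus(B\cup R)$, and
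\begin{equation}\label{eq:switch}
H\mathbin{\triangle}H'=\{R+u+v\colon u\in X_R(H,H'),\ v\in U\setminus(R\cup X_R(H,H'))\}.
\end{equation}
In other words, the two graphs differ by a switching in the sense of Seidel~\cite{Seidel}.

A \emph{query} is a pair $(R,x)$ with $R$ as above and $x\in U\setminus(B\cup R)$. The \emph{answer} of $H$ to this query is $[R+x+y\in H]$. Two systems $H\sim_RH'$ give different answers exactly when $x\in X_R(H,H')$. Define
\[
M_R(H)=\bigcup_{H'\sim_RH}X_R(H,H').
\]
This is the set of all $x$ for which both answers to $(R,x)$ occur in the class of $H$. In particular, it depends only on that class. The next lemma is the only place in the counting argument where normality is used.

\begin{lemma}\label{lem:pole}
If $x\in M_R(H)$, then $R+x+z\in H$ for some $z\in B$.
\end{lemma}
\begin{proof}
Choose $H'\sim_RH$ with $x\in X_R(H,H')$, and put $U_0=B\cup(R+x)$. By~\eqref{eq:switch}, the systems $H[U_0]$ and $H'[U_0]$ differ exactly on the sets $R+x+z$ with $z\in B$. If none of these belongs to $H$, then $H[U_0]$ is a proper subfamily of $H'[U_0]$. It is nonempty because it contains $B$. This contradicts the normality of $H'$.
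\end{proof}

We now introduce the analogue of twins. Let $x\in M_R(H)$ and $a\in R$. An \emph{$a$-partner} of $(R,x)$ in $H$ is an element $a'\in U\setminus(B\cup(R+x))$ such that
\begin{enumerate}
\item $x\in M_{R-a+a'}(H)$, and
\item $R+a'+z\notin H$ for every $z\in B+x$.
\end{enumerate}
This relation is symmetric: $a$ is then an $a'$-partner of $(R-a+a',x)$ in $H$. By Lemma~\ref{lem:pole}, Condition~(2) implies
\begin{equation}\label{eq:fixed}
a'\notin M_R(H)\quad\text{and}\quad a\notin M_{R-a+a'}(H).
\end{equation}

The argument of Lemma~\ref{lem:twoends} no longer gives a contradiction, but it leaves only one configuration.

\begin{lemma}\label{lem:cross}
Let $H\sim_RH'$ and $x\in X_R(H,H')$, and let $a,b\in R$ be distinct. Suppose that $(R,x)$ has an $a$-partner $a'$ in $H$ and a $b$-partner $b'$ in $H'$. Then
\[
a'\neq b',\qquad R+a'+b'\in H,\qquad\text{and}\qquad b'\in M_{R-a+a'}(H)\setminus M_R(H).
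\]
\end{lemma}
\begin{proof}
By~\eqref{eq:fixed}, neither $a'$ nor $b'$ belongs to $M_R(H)=M_R(H')$. Put $T=R+x$. Condition~(2) gives $T+a'\notin H$ and $T+b'\notin H'$. Hence $T+a'\in H'$ and $T+b'\in H$ by~\eqref{eq:switch}. In particular, $a'\neq b'$.

Put $W=T+a'+b'$. The members of $H$ inside $W$ are $T+b'$ and $W-w$ for some $w\in T$. The set $W-w$ either does not contain $R$ or equals $R+a'+b'$. In both cases it also belongs to $H'$, by~\eqref{eq:switch}.

Let $R'=R-a+a'$. By Condition~(1), there is $H''\sim_{R'}H$ such that $X'=X_{R'}(H,H'')$ contains $x$. By~\eqref{eq:fixed}, $a\notin X'$. Hence $T+a'=R'+a+x$ belongs to $H''$. So does $T+b'$, because it does not contain $R'$. It follows that $W-w\notin H''$. Thus $W-w$ contains $R'$, which means that $w\in\{a,x\}$.

The same argument for $H'$ and $b'$ gives $w\in\{b,x\}$. Therefore $w=x$, and $R+a'+b'\in H$. Finally, $W-x=R'+a+b'$ belongs to $H\mathbin{\triangle}H''$ and $a\notin X'$, so $b'\in X'\subseteq M_{R'}(H)$.
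\end{proof}

For $b\in R$, we call a query $(R,x)$ \emph{$b$-misleading} for $H$ if there is $H'\sim_RH$ such that $x\in X_R(H,H')$ and $(R,x)$ has a $b$-partner in $H'$.

\begin{lemma}\label{lem:three}
Let $H\in\cN$, let $D$ be a $(p-3)$-set, and let $b\in D$. Suppose that $a_1,a_2,a_3$ are distinct and that the three queries $(D+a_i,x)$ are $b$-misleading for $H$. Then, for some $i\neq j$, the element $a_j$ is not an $a_i$-partner of $(D+a_i,x)$ in $H$.
\end{lemma}
\begin{proof}
Assume the contrary, and put $R_i=D+a_i$. For $i=1,2$, choose $H_i\sim_{R_i}H$ with $x\in X_{R_i}(H,H_i)$ and a $b$-partner $b_i$ of $(R_i,x)$ in $H_i$. Lemma~\ref{lem:cross} shows that, for $i\in\{1,2\}$ and $j\in\{1,2,3\}-i$,
\begin{equation}\label{eq:three}
b_i\neq a_j,\qquad D+a_i+a_j+b_i\in H,\qquad b_i\in M_{R_j}(H)\setminus M_{R_i}(H).
\end{equation}
In particular, $a_1b_1$, $a_1b_2$, and $a_3b_2$ are edges of $G=G_{R_2}(H)$.

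Choose $H''\sim_{R_2}H$ such that $X=X_{R_2}(H,H'')$ contains $b_1$. By~\eqref{eq:fixed} and~\eqref{eq:three}, the set $X$ contains none of $a_1$, $a_3$, $b_2$. In particular, $b_1\neq b_2$. These two vertices have the common neighbor $a_1$, so they are not adjacent in $G$. If $b_1$ were not adjacent to $a_3$ either, then $b_1b_2a_3$ would be a triangle of $G_{R_2}(H'')$ by~\eqref{eq:switch}. Hence $D+a_2+a_3+b_1\in H$.

Together with~\eqref{eq:three} for $i=1$, this makes $a_1a_2a_3$ a triangle of $G_{D+b_1}(H)$, contrary to Lemma~\ref{lem:triangle}.
\end{proof}

A \emph{predictor} assigns a guess in $\{0,1\}$ to each query $(R,x)$ and each class of $\sim_R$. It \emph{errs} on $H$ at $(R,x)$ if its guess for the class of $H$ differs from the answer of $H$. The number of queries has order $|U|^{p-1}$.

\begin{proposition}\label{prop:predictor}
There is a predictor that errs on each $H\in\cN$ at only $O(|U|^{p-2})$ queries.
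\end{proposition}
\begin{proof}
In each $(p-2)$-subset $R$ of $U\setminus B$, fix two distinct elements $a_R$ and $b_R$. This is possible because $p\geq4$. Given a query $(R,x)$ and a class of $\sim_R$, we guess as follows.
\begin{itemize}
\item If all systems in the class give the same answer, we guess that answer.
\item Otherwise, if $(R,x)$ has a $b_R$-partner in some system of the class, we select one such system and guess its answer.
\item In the remaining case, we guess $0$.
\end{itemize}
Fix $H\in\cN$. If the predictor errs on $H$ at $(R,x)$, then $x\in M_R(H)$, and one of the following holds:
\begin{enumerate}
\item[(I)] $(R,x)$ has no $b_R$-partner in $H$;
\item[(II)] $(R,x)$ is $b_R$-misleading for $H$.
\end{enumerate}
By Ramsey's theorem, there is $N=N(p)$ such that every coloring of the edges of the complete graph on $N$ vertices with $p+2$ colors has a monochromatic triangle.

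Group the errors of type~(I) according to $D=R-b_R$ and $x$. Let $(D+b,x)$ and $(D+b',x)$ be distinct errors in one group. Then $b'$ satisfies Condition~(1) for being a $b$-partner of $(D+b,x)$, so it violates Condition~(2). This means that $bb'$ is an edge of $G_{D+z}(H)$ for some $z\in B+x$. Color the pair by such a $z$. There is no monochromatic triangle by Lemma~\ref{lem:triangle}, so the group has fewer than $N$ elements.

Group the errors of type~(II) according to $D=R-a_R$, the element $b_R\in D$, and $x$. Let $(D+a,x)$ and $(D+a',x)$ be distinct errors in one group. If $a$ and $a'$ are not partners, color the pair by an element of $B+x$ as before. If they are partners, use one additional color. By Lemmas~\ref{lem:triangle} and~\ref{lem:three}, there is again no monochromatic triangle, and the group has fewer than $N$ elements.

In both cases, the number of groups is $O(|U|^{p-2})$.
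\end{proof}

\section{Spheres of fixed Picard number}\label{sec:count}

\subsection{Revealing the coordinates}
Let $V=B\sqcup[n]$, where $|B|=p$, and fix $y\in B$. Let $\cC$ be either the set of all systems on $V$ having $B$ as a member, or the set of the normal ones among them. After relabeling, any nonempty system has $B$ as a member. Hence the number of nonempty systems, or of nonempty normal systems, on $n+p$ points is at most $\binom{n+p}{p}|\cC|$.

Choose $H\in\cC$ uniformly at random. For $B\subseteq U\subseteq V$, the distribution of $H[U]$ is invariant under the permutations of $U\setminus B$. We consider the following random variables:
\begin{itemize}
\item the family $\eta$ of the members of $H$ having at least two elements in $B$, and
\item the bits $\xi_T=[T+y\in H]$, for the $(p-1)$-subsets $T$ of $[n]$.
\end{itemize}
By~\eqref{eq:parity}, for any $p$-set $Q$, the value $[Q\in H]$ is determined by $\eta$ and the bits $\xi_T$ with $T\subseteq Q$.

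We order the sets $T$ colexicographically: $T'$ precedes $T$ if the largest element of $T\mathbin{\triangle}T'$ belongs to $T$. Let $\cP_T$ consist of $\eta$ and of the bits $\xi_{T'}$ with $T'$ preceding $T$. Put
\[
\pi_T=\Pr(\xi_T=1\mid\cP_T)\quad\text{and}\quad q_T=\min(\pi_T,1-\pi_T).
\]
Let $h(q)=-q\log q-(1-q)\log(1-q)$. The variable $\eta$ takes at most $2^{O(n^{p-2})}$ values. The chain rule for entropy~\cite[Chapter~2]{CT} therefore gives
\begin{equation}\label{eq:chain}
\log|\cC|=\Ent(\eta)+\sum_T\Ent(\xi_T\mid\cP_T)=O(n^{p-2})+\sum_T\E\,h(q_T).
\end{equation}

We estimate $q_T$ in two ways.

\begin{lemma}\label{lem:sqrt}
If $x$ is the smallest element of $T$, then $\E\sqrt{q_T}=O(1/x)$.
\end{lemma}
\begin{proof}
Put $U=B\cup[x-1]\cup T$, and let $\mu$ be the distribution of $H[U]$. Flips are taken on $U$. Let $Z=H[U]$ if $\xi_T=0$, and $Z=H[U]^T$ if $\xi_T=1$.

Every $(p-1)$-subset of $U\setminus B$ other than $T$ precedes $T$. Moreover, by~\eqref{eq:parity}, the bit $\xi_T$ enters $[Q\in H]$ exactly when $Q\in\delta T$, and then as a summand. Hence $Z$ is determined by $\cP_T$.

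Put $\pi'=\Pr(\xi_T=1\mid Z)=\E(\pi_T\mid Z)$. For each value $Z_0$ of $Z$, we have $\Pr(Z=Z_0,\ \xi_T=0)=\mu(Z_0)$ and $\Pr(Z=Z_0,\ \xi_T=1)=\mu(Z_0^T)$. Since $\sqrt{\pi(1-\pi)}$ is concave in $\pi$, Jensen's inequality gives
\[
\E\sqrt{\pi_T(1-\pi_T)}\leq\E\sqrt{\pi'(1-\pi')}\leq\sum_L\sqrt{\mu(L)\mu(L^T)},
\]
where $L$ runs over the systems on $U$. By symmetry, the last sum does not change when $T$ is replaced by another $(p-1)$-subset of $U\setminus B$. By Proposition~\ref{prop:flip}, it is thus at most
\[
4p\binom{x+2p-2}{p-2}\Big/\binom{x+p-2}{p-1}=O(1/x).
\]
The lemma follows since $q_T\leq2\pi_T(1-\pi_T)$.
\end{proof}

\begin{lemma}\label{lem:mean}
Suppose that $p\geq4$ and that $\cC$ consists of normal systems. If $t$ is the second smallest element of $T$, then $\E\,q_T=O(1/t)$.
\end{lemma}
\begin{proof}
Let $x=\min T$ and $R=T-x$, and put $U=B\cup[t-1]\cup R$. We use the notation of Section~\ref{subsec:switch} for this set $U$. Then $H[U]\in\cN$, and $\xi_T$ is the answer of $H[U]$ to the query $(R,x)$.

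Every $(p-1)$-subset of $U\setminus B$ that does not contain $R$ precedes $T$. Hence $\cP_T$ determines $[Q\in H]$ for all $p$-subsets $Q$ of $U$ not containing $R$. The sets $R+z+z'$ with $z,z'\in B$ are covered by $\eta$. Thus $\cP_T$ determines the class of $H[U]$ under $\sim_R$.

For any query $(R',x')$, let $e(R',x')$ be the least probability of error with which the answer of $H[U]$ can be guessed from its class under $\sim_{R'}$. Since $\E\,q_T$ is the least probability of error with which $\xi_T$ can be guessed from $\cP_T$, we have $\E\,q_T\leq e(R,x)$.

By symmetry, $e$ takes the same value at all $(p-1)\binom{t+p-3}{p-1}$ queries. By Proposition~\ref{prop:predictor}, the sum of these values is $O(|U|^{p-2})=O(t^{p-2})$. As $t\geq2$, we obtain $e(R,x)=O(1/t)$.
\end{proof}

\subsection{The upper bounds}

\begin{theorem}\label{thm:upper}
For $p\geq3$, there are at most $2^{O(n^{p-2}\log n)}$ systems on a set of size $n+p$. For $p\geq4$, at most $2^{O(n^{p-2})}$ of them are normal.
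\end{theorem}
\begin{proof}
It suffices to bound the sum in~\eqref{eq:chain}. On the interval $[0,1/2]$ we have $h(q)=O(q^{3/4})$, and in particular $h(q)=O(\sqrt q)$. At most $n^{p-2}$ sets $T$ have a given smallest element $x$. By Lemma~\ref{lem:sqrt},
\[
\sum_T\E\,h(q_T)=O\Bigl(n^{p-2}\sum_{x=1}^n\frac1x\Bigr)=O(n^{p-2}\log n).
\]

Now let $p\geq4$ and consider normal systems. Let $x<t$ be the two smallest elements of $T$. The Cauchy--Schwarz inequality and Lemmas~\ref{lem:sqrt} and~\ref{lem:mean} give
\[
\E\,q_T^{3/4}\leq\bigl(\E\sqrt{q_T}\bigr)^{1/2}\bigl(\E\,q_T\bigr)^{1/2}=O\Bigl(\frac1{\sqrt{xt}}\Bigr).
\]
The set $R=T-x$ determines $t$, and $\sum_{x=1}^{t-1}1/\sqrt{xt}\leq2$. Hence the sets $T$ with a given $R$ contribute $O(1)$ to the sum in~\eqref{eq:chain}. There are at most $\binom n{p-2}$ sets $R$.
\end{proof}

\subsection{The lower bound}
The next proposition is due to Kalai~\cite{Kalai}. For completeness, we include a short proof based on a variant of Murai's spheres of multicomplexes~\cite{Murai}. We use a theorem of Danaraj and Klee~\cite{DK}: a shellable pure complex is a PL~ball if each of its ridges lies in at most two facets and some ridge lies in exactly one. The ridges of the latter kind then generate its boundary, which is a PL~sphere.

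\begin{proposition}\label{prop:lower}
For $p\geq3$, there are at least $2^{\Omega(n^{p-2})}$ PL~spheres of dimension $n-1$ on $[n+p]$.
\end{proposition}
\begin{proof}
Let $m=n+p$ be large. Split $[m-1]$ into $p-1$ parts $\{v_{i,0},\dots,v_{i,\ell_i}\}$ whose sizes differ by at most one. For $\alpha$ in the grid $\Gamma=\prod_{i=1}^{p-1}\{0,\dots,\ell_i\}$, put
\[
T_\alpha=\{v_{1,\alpha_1},\dots,v_{p-1,\alpha_{p-1}}\}\quad\text{and}\quad F_\alpha=[m]\setminus T_\alpha.
\]
Let $I\neq\Gamma$ be an order ideal of $\Gamma$ containing the unit vectors, and let $\Delta_I$ be the $n$-dimensional complex with facets $F_\alpha$ for $\alpha\in I$.

Any linear extension of $I$ gives a shelling of $\Delta_I$. Indeed, if $\beta$ precedes $\alpha$, then $\beta_i<\alpha_i$ for some $i$. Replacing $\alpha_i$ by $\beta_i$ gives an element $\gamma\in I$ preceding $\alpha$, and $F_\alpha\setminus F_\gamma=\{v_{i,\beta_i}\}\subseteq F_\alpha\setminus F_\beta$.

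A $p$-set contains at most two of the sets $T_\alpha$, and $T_\alpha+m$ contains exactly one. Hence $\Delta_I$ is a PL~ball. Its boundary $K_I$ is a PL~sphere of dimension $n-1$, whose facets are the complements of the $p$-sets containing exactly one $T_\alpha$ with $\alpha\in I$.

Every element of $[m]$ is a vertex of $K_I$. Indeed, $v_{i,j}$ is avoided by $T_\alpha+m$, where $\alpha$ is zero or the $i$th unit vector. The element $m$ is avoided by $T_\alpha\cup T_\beta$, where $\alpha\in I$ and $\beta\notin I$ differ in one coordinate. Moreover, $K_I$ determines $I$, since $T_\alpha+m$ is a cofacet if and only if $\alpha\in I$.

The sum of the coordinates takes fewer than $m$ values on $\Gamma$. Hence some level of $\Gamma$ has at least $|\Gamma|/m=\Omega(n^{p-2})$ elements. For large $m$, this is neither one of the two lowest levels nor the highest one. Any subset of this level, together with all lower levels, is then an admissible ideal $I$.
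\end{proof}

By Proposition~\ref{prop:cofacets}, Theorem~\ref{thm:upper} bounds the number of normal pseudo-manifolds from above, and Proposition~\ref{prop:lower} bounds the number of PL~spheres from below. An isomorphism class contains at most $(n+p)!=2^{O(n\log n)}$ labeled complexes, and $n\log n=o(n^{p-2})$ for $p\geq4$. We have proved the main theorem.

\main

\section{Application to weak pseudo-manifolds, balls, and seeds}\label{sec:application}
The first part of Theorem~\ref{thm:upper} does not require normality. With Propositions~\ref{prop:cofacets} and~\ref{prop:lower}, it gives the following.

\begin{corollary}\label{cor:weak}
Let $p\geq3$. The number of $p$-uniform hypergraphs on $[m]$ in which any $p+1$ vertices span zero or two edges lies between $2^{\Omega(m^{p-2})}$ and $2^{O(m^{p-2}\log m)}$. The same bounds hold for the number of weak pseudo-manifolds on $[m]$ of Picard number $p$.
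\end{corollary}

For balls, the exponent is larger by one than for spheres.

\begin{corollary}
For fixed $p\geq3$, there are $2^{\Theta(n^{p-1})}$ triangulated $(n-1)$-balls with $n+p$ vertices, whether labeled or up to isomorphism.
\end{corollary}
\begin{proof}
Adding a cone over the boundary turns such a ball into a simplicial $(n-1)$-sphere of Picard number $p+1$. The ball is recovered by deleting the apex, so the upper bound follows from Theorem~\ref{thm:main}.

For the lower bound, apply the proof of Proposition~\ref{prop:lower} with $p+1$ in place of $p$. The complex $\Delta_I$ is a cone with apex $m$. Its base is shellable in the same order, and each ridge of the base lies in at most two of its facets. Since $I\neq\Gamma$, some ridge lies in exactly one. Thus the base is a PL~ball of dimension $n-1$ on $[n+p]$, and it determines $I$. Dividing by $(n+p)!$ does not affect the order of the exponent.
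\end{proof}

A \emph{seed} is a PL~sphere that is not the simplicial wedge of another one. Choi and Park~\cite{CP} proved that only finitely many seeds of a given Picard number are toric colorable, and for Picard number~$4$ there are $3153$ of them~\cite{CJV}. Without colorability, the count is as follows.

\begin{corollary}
For fixed $p\geq4$, there are $2^{\Theta(n^{p-2})}$ isomorphism classes of seeds of Picard number $p$ and dimension at most $n-1$.
\end{corollary}
\begin{proof}
The upper bound follows by summing Theorem~\ref{thm:main} over the dimensions. Every PL~sphere is an iterated wedge of a seed with the same Picard number, and it is determined up to isomorphism by this seed and the number of copies of each vertex~\cite{CP}. Hence one seed gives at most $2^{n+p}$ isomorphism classes of spheres with $n+p$ vertices. The lower bound now follows from Theorem~\ref{thm:main}.
\end{proof}

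\begin{remark}
We have not determined whether $\log s(n,n+p)/n^{p-2}$ converges, and our upper bound involves a Ramsey number, so its constant is presumably far from optimal. We also do not know whether the logarithm in Corollary~\ref{cor:weak} can be removed for $p\geq4$.
\end{remark}

\end{document}
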